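\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gp}[2]{\langle #1,#2\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Minimum Average Distance Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider the problem of choosing $k$ out of $n$ points in $\R^d$ so that the average distance between the chosen points is minimized. For $d\geq2$ only approximation algorithms and special cases were known, and the problem was suspected to be hard. We solve it exactly in $\O(n^4k^3)$ time for Manhattan distance in the plane. For every fixed dimension and every norm we give an exact algorithm that is polynomial in $n$ and in the spread of the points, and quasi-polynomial in the input size whatever the spread. This settles the processor allocation problem on meshes of any fixed dimension, and yields a fully polynomial time approximation scheme for arbitrary point sets. We close with some questions that remain open.
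\end{abstract}

\section{Introduction}

A parallel computer whose processors form a mesh has to assign $k$ of its currently free processors to a job. These processors will exchange messages, so the average number of hops between them should be small. The same task arises whenever $k$ cooperating facilities are to be placed at given candidate sites.

Formally, we are given a set $P$ of $n$ distinct points in $\R^d$, a norm $\|\cdot\|$ and an integer $1<k<n$. We look for a set $S\subseteq P$ of size $k$ that minimizes
\[
\W(S)=\sum_{\{p,q\}\subseteq S}\|p-q\|.
\]
We call this the {\sc Minimum Average Distance Subset (mads)} problem. The dimension $d$ is fixed, and hidden constants, including those in exponents, may depend on it. We write $\delta$ for the smallest distance in $P$ and $\Delta=\mathrm{diam}(P)/\delta$ for the \emph{spread}. We count arithmetic operations, comparisons and evaluations of the norm. For rational points and the norms $L_1$ and $L_\infty$, our bounds also hold for bit operations, up to a factor polynomial in the input size.

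\paragraph{Compact subsets.}
Krumke \emph{et al.}~\cite{krumke} give a 2-approximation in general metric spaces, where the problem is NP-hard. Bender \emph{et al.}~\cite{bender} study {\sc mads} for the Manhattan norm $L_1$. They obtain a $(2-\frac1{2d})$-approximation and a polynomial time approximation scheme (PTAS). Their exact algorithms cover the line, and $k=3$ in the plane. They leave the complexity open even when $P$ is the full planar grid, and they regard the difficulty of that case as an indication that the general problem is hard.

The full planar grid, which goes back to Karp, McKellar and Wong~\cite{karp}, was later solved in $\O(k^{7.5})$ time by Demaine \emph{et al.}~\cite{demaine}. Their dynamic program adds whole rows and columns and relies on the regularity of the grid. To our knowledge, neither a polynomial algorithm nor a hardness proof was known for arbitrary subsets of a planar mesh. With \emph{squared} Euclidean distances the problem is polynomial in the plane~\cite{aggarwal}, since an optimal set is then cut out by a disk. \emph{Maximizing} the average distance~\cite{fekete} is a different problem, which we do not treat.

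\paragraph{Extended costs.}
A related technique appears in Kozma's algorithm for triangulating a polygon with minimum average link distance~\cite{kozma}. To decompose this nonlocal objective, he adds a second term to the cost of a piece: $\alpha$ times the sum of distances to one reference vertex, where $\alpha$ counts the vertices outside the piece. A few guessed parameters account for the rest of the interaction.

In the Manhattan plane, by loose analogy, counting the points outside a moving rectangle leads directly to a dynamic program. In general, we observe that an extended cost of the same form is \emph{submodular} when the piece itself is the unknown, so it can be minimized by a minimum cut.

Some ingredients are borrowed. Describing an optimal set as a sublevel set of its distance sum is familiar from the grid case~\cite{karp,demaine}. Fixing the clear-cut decisions from a rough estimate and then treating the remainder is a standard step for dense problems~\cite{ks}. Narrow cones are used as in~\cite{yao}, and we compare minimizers of submodular functions as in~\cite{topkis}.

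\paragraph{Our results.}
After an exchange inequality in \textsection\,\ref{sec:ex}, we solve the planar Manhattan case in $\O(n^4k^3)$ time, for arbitrary coordinates (\textsection\,\ref{sec:plane}).

In \textsection\,\ref{sec:res} and \textsection\,\ref{sec:alg} we treat every fixed dimension and every norm, the Euclidean one included. We find an optimal set in time
\[
\min\bigl\{(n\Delta)^{\O(1)},\ (n+\log\Delta)^{\O(\log k)}\bigr\}.
\]
The first bound is polynomial for subsets of a mesh, and it improves the PTAS of~\cite{bender} to a fully polynomial scheme (FPTAS). By the second, the problem of~\cite{bender} is not NP-hard in any fixed dimension, unless NP has quasi-polynomial algorithms. Outside the case of \textsection\,\ref{sec:plane}, we do not obtain polynomial time for superpolynomial spread; see \textsection\,\ref{sec:open}.

\section{Results}

\subsection{Exchanging points}\label{sec:ex}

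Throughout, $S$ is a fixed optimal solution. We call $S$ and $P\setminus S$ the two \emph{sides}, and we put
\[
F(z)=\sum_{s\in S}\|z-s\|,\qquad \lambda=\max_{s\in S}F(s),\qquad G(z)=F(z)-\lambda .
\]
For sets $A$ and $B$ let $D(A,B)=\sum_{a\in A,\,b\in B}\|a-b\|$.

\begin{lemma}\label{lem:ex}
We have $G\leq0$ on $S$ and $G\geq\delta$ on $P\setminus S$. If $A$ and $B$ have equal size and lie on opposite sides, then
\[
\sum_{p\in A\cup B}|G(p)|\ \geq\ D(A,B)-\W(A)-\W(B).
\]
\end{lemma}
\begin{proof}
Say $A\subseteq S$. Replacing $A$ by $B$ changes the cost by
\[
\sum_{b\in B}G(b)-\sum_{a\in A}G(a)+\W(A)+\W(B)-D(A,B),
\]
and this is nonnegative. Taking $A=\{a\}$ with $G(a)=0$ and $B=\{b\}$ gives $G(b)\geq\|a-b\|\geq\delta$. The signs of $G$ now give the inequality. \qed
\end{proof}

\subsection{Manhattan distance in the plane}\label{sec:plane}

Give each point $p=(x_p,y_p)$ an \emph{$x$-rank} and a \emph{$y$-rank} in $\{1,\dots,n\}$ by sorting, with ties broken arbitrarily. A \emph{schedule} maintains an interval $I$ of $x$-ranks and an interval $J$ of $y$-ranks. Initially $I$ is full, and $J$ is empty and placed between two consecutive ranks or at either end. Each of $2n$ steps removes an end of $I$ or inserts into $J$ a rank adjacent to it. The schedule \emph{selects} $p$ if the $y$-rank of $p$ is inserted before its $x$-rank is removed.

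\begin{lemma}\label{lem:sched}
For the norm $L_1$ in the plane, some schedule selects exactly $S$.
\end{lemma}
\begin{proof}
We have $F(x,y)=F_1(x)+F_2(y)$ with $F_1$ and $F_2$ convex. Assign the time $\lambda-F_1(x_p)$ to the removal of $p$ and the time $F_2(y_p)$ to its insertion.

On any interval of ranks, $F_1$ is largest at an end. Hence the removals can be carried out in order of time. Place $J$ next to a rank that minimizes $F_2$. Since $F_2$ does not decrease as we move away from this rank, the insertions can also be carried out in order of time. Merge the two sequences, putting insertions first in case of ties. Then $p$ is selected iff $F(p)\leq\lambda$, that is, iff $p\in S$. \qed
\end{proof}

It remains to charge the cost to individual steps. Let $\omega(i)=2i-k-1$. If a set of $k$ points has sorted coordinates $x_{(1)}\leq\dots\leq x_{(k)}$ and $y_{(1)}\leq\dots\leq y_{(k)}$, then its cost is
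\begin{equation}\label{eq:rank}
\sum_{i=1}^k\omega(i)\,(x_{(i)}+y_{(i)}).
\end{equation}
So we only need to know how many selected points lie beyond each side of the rectangle $I\times J$.

\begin{theorem}\label{thm:plane}
For the norm $L_1$ in the plane, {\sc mads} can be solved in $\O(n^4k^3)$ time.
\end{theorem}
\begin{proof}
A state consists of $I$, $J$ and counters $a,b,u,v\in\{0,\dots,k\}$. The counters stand for the numbers of selected points to the left of $I$, to the right of $I$, below $J$ and above $J$. Initial states have $I$ full, $J$ empty, $a=b=0$ and $u+v=k$. Final states have $I$ empty, $J$ full and $u=v=0$.

The transitions are the steps of a schedule. When $p$ is removed, it is a selected point iff its $y$-rank is in $J$. When $p$ is inserted, it is a selected point iff its $x$-rank is in $I$. A step on an unselected point is free and keeps the counters. A step on a selected point acts as follows.
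\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{step}&\text{cost}&\text{update}\\ \hline
\text{remove the left end of }I&\omega(a+1)\,x_p&a\gets a+1\\
\text{remove the right end of }I&\omega(k-b)\,x_p&b\gets b+1\\
\text{insert below }J&\omega(u)\,y_p&u\gets u-1\\
\text{insert above }J&\omega(k-v+1)\,y_p&v\gets v-1
\end{array}
\]
A path from an initial to a final state selects exactly $k$ points, because $u+v$ falls from $k$ to $0$. The counters then have their intended meaning along the whole path. Thus the argument of $\omega$ in each step is the position of $p$ among the selected points, and by~\eqref{eq:rank} the length of the path is the cost of the selected set. By Lemma~\ref{lem:sched}, a shortest path gives an optimal solution.

Every step preserves the equation $a+b+u+v+N(I,J)=k$, where $N(I,J)$ counts the points with ranks in $I\times J$. Hence $\O(n^4k^3)$ states are reachable. Each has at most four outgoing transitions, and the graph is acyclic. \qed
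\end{proof}

After a rotation by $45^\circ$, the theorem also applies to $L_\infty$.

\subsection{Arbitrary norms: the extended cost}\label{sec:res}

In general we have no such sweep, and we decompose the solution around a \emph{center} $o\in P$ instead. Write $|p|=\|p-o\|$, let $\B(R)$ be the closed ball of radius $R$ around $o$, and define the Gromov product
\[
\gp pq=\tfrac12\bigl(|p|+|q|-\|p-q\|\bigr).
\]
It satisfies $0\leq\gp pq\leq\min\{|p|,|q|\}$ and is 1-Lipschitz in each argument. Let $Q(Y)=\sum_{p\in Y}\sum_{q\in Y}\gp pq$, including the terms $p=q$. Directly from the definitions,
\begin{align}
\W(Y)&=|Y|\sum_{p\in Y}|p|-Q(Y),\label{eq:WQ}\\
G(p)&=G(o)+k|p|-2\sum_{s\in S}\gp ps.\label{eq:G}
\end{align}

Suppose that $Y$ is the part of a solution that is far from $o$, and that the other $\alpha=k-|Y|$ points are close to $o$. The extended cost, of the same form as in~\cite{kozma}, is then
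\[
\W(Y)+\alpha\sum_{p\in Y}|p|\ =\ k\sum_{p\in Y}|p|-Q(Y).
\]
This is submodular in $Y$, since Gromov products are nonnegative. The obstacle to using a minimum cut is the constraint on the size of the solution. That constraint loses its force if many points near $o$ can enter or leave $S$ almost for free. We now show that such points always exist, at a suitable scale.

We need two standard tools. An \emph{$s$-net} of a finite set is built greedily by choosing points at pairwise distances greater than $s$. Every point belongs to the \emph{cell} of the first chosen point within distance $s$ of it. By a volume argument, an $s$-net inside a ball of radius $R$ has at most $(1+2R/s)^d$ points.

A $\frac12$-net of the directions $(p-o)/|p|$ splits $P\setminus\{o\}$ into at most $\kappa=5^d$ \emph{cones}. If $p$ and $q$ are in one cone and $|q|\leq|p|$, their directions differ by at most $1$, so $\|p-q\|\leq(|p|-|q|)+|q|=|p|$. Therefore
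\begin{equation}\label{eq:cone}
\gp pq\geq\tfrac12\min\{|p|,|q|\}\qquad\text{for $p,q$ in the same cone.}
\end{equation}

\begin{lemma}\label{lem:one}
Let $Y$ and $Z$ have equal size and lie on opposite sides. If $Z\subseteq\B(s)$ and $|G|\leq g$ on $Z$, then
\[
\sum_{p\in Y}|G(p)|\ \geq\ Q(Y)-|Y|\,\bigl(g+2|Y|s\bigr).
\]
\end{lemma}
\begin{proof}
With $y=|Y|$ we have $D(Y,Z)\geq y\sum_{p\in Y}|p|-y^2s$ and $\W(Z)\leq y^2s$. Insert these bounds and~\eqref{eq:WQ} into Lemma~\ref{lem:ex}. \qed
\end{proof}

A \emph{level} is a power of two $t$ with $8\leq t<2\min\{k,n-k\}$. Let $g_t$ be the smallest number such that each side has at least $t/4$ points with $|G|\leq g_t$, and put $r_t=g_t/t$. Then $\delta\leq g_t\leq k\cdot\mathrm{diam}(P)$, and $g_t\leq g_{2t}$ whenever $2t$ is also a level. We fix the constants
\[
C=256\cdot17^d,\qquad \beta=\frac1{400\kappa},\qquad \eps=\frac{\beta}{80\kappa},\qquad K=\frac C\eps .
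\]

\begin{lemma}\label{lem:res}
For every level $t$ there is a set $Z_t$ of diameter at most $Cr_t$ that consists of $t/8$ points from each side, all with $|G|\leq g_t$.
\end{lemma}
\begin{proof}
Take $t/4$ points with $|G|\leq g_t$ from each side. Among balls centered at points of $P$, choose a smallest one that contains half of one of these two sets, and let $s$ be its radius. Let $A$ consist of $t/8$ points of that set inside the ball, and let $B$ be the other set.

An $(s/8)$-net of $A$ has at most $17^d$ points. So some $o\in A$ has at least $y=\lceil t/(8\cdot17^d)\rceil$ points of $A$ within distance $s/8$. Let $s'$ be the distance from $o$ to the $(t/8)$-th nearest point of $B$. By minimality, $s'\geq s$.

At least $t/8$ points of $B$ have $|p|\geq s'$, so one cone contains $y$ of them. Apply Lemma~\ref{lem:one} to these $y$ points and to $y$ points of $A$ in $\B(s/8)$. With~\eqref{eq:cone} we get
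\[
yg_t\ \geq\ y^2s'/2-y(g_t+ys/4).
\]
Hence $s'\leq8g_t/y\leq Cr_t/4$. The set $A$ and the $t/8$ points of $B$ nearest to $o$ all lie in $\B(2s')$, and we take them as $Z_t$. \qed
\end{proof}

We call $Z_t$ the \emph{reservoir}. A pair $(o,r)$ with $o\in P$ is an \emph{anchor} for level $t$ if $r$ is the integer power of two with $r_t\leq r<2r_t$, if $Z_t\subseteq\B(2Cr)$, and if $|G(o)|\leq Ctr$. Every point of $Z_t$ gives an anchor. The choice of $K$ ensures that $Ctr\leq\eps tR$ for all $R\geq Kr$.

\begin{lemma}\label{lem:stab}
Let $(o,r)$ be an anchor for level $t$, and let $R\geq Kr$.
\begin{enumerate}[(a)]
\item If $Y$ lies on one side and $|Y|\leq t/8$, then $\sum_{p\in Y}|G(p)|\geq Q(Y)-\eps tR|Y|$.
\item If $\theta\geq0$ and $\theta+\eps<\frac1{16}$, then at most $4\kappa(\theta+\eps)t$ points satisfy both $|p|\geq R$ and $|G(p)|\leq\theta tR$.
\end{enumerate}
\end{lemma}
\begin{proof}
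\emph{(a)} Apply Lemma~\ref{lem:one} with $Z\subseteq Z_t$ taken from the other side. We have $g_t+2|Y|\cdot2Cr\leq tr+Ctr/2\leq\eps tR$.

\emph{(b)} Take $y$ such points from one cone and one side, where $1\leq y\leq t/8$. By (a) and~\eqref{eq:cone}, $y\theta tR\geq y^2R/2-\eps tRy$, so $y\leq2(\theta+\eps)t<t/8$. In particular $y=t/8$ is impossible. Thus each of the $2\kappa$ combinations of a cone and a side has at most $2(\theta+\eps)t$ such points. \qed
\end{proof}

\subsection{Arbitrary norms: the algorithm}\label{sec:alg}

We maintain an approximation of $S$ and halve the number of errors at each level. A \emph{draft} for $t$ consists of sets $X,H\subseteq P$ and a ball, such that
\[
|X\sd S|\leq t,\qquad |H|\leq\beta t,
\]
and every point of $X\sd S$ lies in $H$ or in the ball. The set $X$ need not have size $k$. To process a level we guess an anchor and shrink the ball around it, one shell at a time. The undecided points of each shell join $H$, and the next lemma keeps $H$ small.

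The lemma adds to the extended cost a convex penalty on the number of points in each cone. Such a penalty would normally destroy submodularity. Here it does not, because of~\eqref{eq:cone}.

\begin{lemma}\label{lem:cut}
Let $(o,r)$ be an anchor for level $t$, and let $R\geq Kr$. Let $H\subseteq P\setminus\B(R)$ with $|H|\leq t/8$, and put $T=S\cap H$. Suppose that we know numbers $\ell(p)$ for $p\in H$ and $\tau_\Gamma$ for each cone $\Gamma$, with
\[
\Bigl|\ell(p)-2\sum_{q\in T}\gp pq-G(p)\Bigr|\leq3\eps tR,\qquad
\bigl|\tau_\Gamma-|T\cap\Gamma|\bigr|\leq\eps t .
\]
Then in polynomial time we can find sets $Y^-\subseteq T\subseteq Y^+\subseteq H$ such that $|Y^+\setminus Y^-|\leq\beta t/2$.
\end{lemma}
\begin{proof}
For $Y\subseteq H$ define
\[
\Psi(Y)=\sum_{p\in Y}\ell(p)-Q(Y)+\frac R2\sum_\Gamma\bigl(|Y\cap\Gamma|-\tau_\Gamma\bigr)^2 .
\]
This is a quadratic polynomial in the indicator variables of $Y$. The coefficient of a pair $p\neq q$ is $R-2\gp pq$ if they share a cone, and $-2\gp pq$ otherwise. By~\eqref{eq:cone} it is never positive. A quadratic polynomial in $0/1$ variables with nonpositive pair coefficients is submodular and can be minimized by one minimum cut~\cite{picard}. Put $w=5\eps tR$, and let $Y^\pm$ minimize $\Psi^\pm(Y)=\Psi(Y)\mp w|Y|$.

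Let $Z\subseteq H$ lie on one side, and pass from $T$ to $T\sd Z$. The first two terms of $\Psi$ change by at least
\[
\sum_{p\in Z}|G(p)|-Q(Z)-3\eps tR|Z|\ \geq\ -4\eps tR|Z|,
\]
by Lemma~\ref{lem:stab}(a). The last term changes by at least $\frac R2\sum_\Gamma|Z\cap\Gamma|^2-\eps tR|Z|$. With the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{eq:grow}
\Psi(T\sd Z)-\Psi(T)\ \geq\ \frac R{2\kappa}|Z|^2-w|Z|.
\end{equation}

Suppose that $Z=T\setminus Y^+$ is nonempty. Then~\eqref{eq:grow} gives $\Psi^+(T\cap Y^+)>\Psi^+(T)$. Submodularity now gives $\Psi^+(T\cup Y^+)<\Psi^+(Y^+)$, a contradiction. So $T\subseteq Y^+$. For $Z=Y^+\setminus T$ we get
\[
0\ \geq\ \Psi^+(Y^+)-\Psi^+(T)\ \geq\ \frac R{2\kappa}|Z|^2-2w|Z|,
\]
hence $|Z|\leq20\kappa\eps t=\beta t/4$. Exchanging unions and intersections shows in the same way that $Y^-\subseteq T$ and $|T\setminus Y^-|\leq\beta t/4$. \qed
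\end{proof}

The estimates needed in Lemma~\ref{lem:cut} are guessed. Fix a draft for $t$ and an anchor $(o,r)$. Let $j\geq1$ be such that $\B(2^jKr)$ contains the ball of the draft. Put $\sigma(e)=1$ for $e\in S\setminus X$ and $\sigma(e)=-1$ for $e\in X\setminus S$, and call these points the \emph{errors}. The errors inside $\B(R)$ enter~\eqref{eq:G} through
\[
\psi_R(p)=\sum_{e\in(X\sd S)\cap\B(R)}\sigma(e)\gp pe .
\]
The \emph{advice} specifies, for each $R\in\{Kr,2Kr,\dots,2^jKr\}$, a function $\tilde\psi_R$ on $P$ and a number $m_{R,\Gamma}$ for each cone $\Gamma$. It is \emph{valid} if always
\[
|\tilde\psi_R(p)-\psi_R(p)|\leq\eps tR,\qquad
\bigl|m_{R,\Gamma}-|(S\cap\Gamma)\setminus\B(R)|\bigr|\leq\eps t .
\]

\begin{lemma}\label{lem:advice}
We can list $(j+2)^{\O(1)}$ choices of advice, one of which is valid.
\end{lemma}

The reason is that only $\O(1)$ of the shells can contain a noticeable fraction of the errors. The proof is in the Appendix.

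\begin{lemma}\label{lem:peel}
Given a draft for $t$, an anchor and valid advice, we can update $X$ and $H$ in time polynomial in $n$ and $j$ so that $X\sd S\subseteq H\cup\B(Kr)$ and $|H|\leq\beta t/2$. The set $X\cap\B(Kr)$ does not change.
\end{lemma}
\begin{proof}
First delete from $H$ the points in $\B(2^jKr)$. We then perform one step for each $R=2^{j-1}Kr,\dots,2Kr,Kr$. The functions $\psi_R$ always refer to the original $X$. Before the step for $R$ the following invariant holds: $X$ is unchanged inside $\B(2R)$, it agrees with $S$ outside $H\cup\B(2R)$, the set $H$ is disjoint from $\B(2R)$, and $|H|\leq\beta t$.

\emph{Testing the shell.} For every $p$ with $R<|p|\leq2R$ compute
\[
\tilde G(p)=k|p|-2\sum_{x\in X}\gp px-2\tilde\psi_{2R}(p).
\]
Compare this with~\eqref{eq:G}. The term $G(o)$, the inaccuracy of the advice and the errors in $H$ together give
\[
|\tilde G(p)-G(p)|\ \leq\ \eps tR+4\eps tR+4\beta tR\ \leq\ 5\beta tR.
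\]
If $|\tilde G(p)|>5\beta tR$, then the sign of $\tilde G(p)$ tells us the side of $p$, and we set $X$ accordingly. Otherwise we add $p$ to $H$. The added points have $|G|\leq10\beta tR$, so by Lemma~\ref{lem:stab}(b) there are at most $44\kappa\beta t$ of them. Now $|H|\leq45\kappa\beta t\leq t/8$, and $X$ agrees with $S$ outside $H\cup\B(R)$.

\emph{Shrinking $H$.} Put
\[
\ell(p)=k|p|-2\sum_{x\in X\setminus H}\gp px-2\tilde\psi_R(p),\qquad
\tau_\Gamma=m_{R,\Gamma}-\bigl|(X\cap\Gamma)\setminus(H\cup\B(R))\bigr|.
\]
With $T=S\cap H$, equation~\eqref{eq:G} gives
\[
\ell(p)-2\sum_{q\in T}\gp pq-G(p)=2\bigl(\psi_R(p)-\tilde\psi_R(p)\bigr)-G(o),
\]
which is at most $3\eps tR$ in absolute value. Also, $\tau_\Gamma$ is within $\eps t$ of $|T\cap\Gamma|$. So Lemma~\ref{lem:cut} applies. We replace $X$ by $(X\setminus H)\cup Y^-$ and then $H$ by $Y^+\setminus Y^-$. The invariant now holds for $\B(R)$, with $|H|\leq\beta t/2$. \qed
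\end{proof}

The errors inside $\B(Kr)$ remain. Here we use the minimality of $g_t$.

\begin{lemma}\label{lem:core}
From the output of Lemma~\ref{lem:peel} we can compute $\O(1)$ candidates, one of which is a draft for $t/2$ with ball $\B(Kr)$.
\end{lemma}
\begin{proof}
Let $U(p)=k|p|-2\sum_{x\in X}\gp px$. Since $|X\sd S|\leq2t$, equation~\eqref{eq:G} shows that $G-U$ is $4t$-Lipschitz, and that it is $\O(tr)$ in absolute value on $\B(Kr)$. Take an $(r/64)$-net of $P\cap\B(Kr)$, and guess $G-U$ at each net point to within $tr/16$. There are $\O(1)$ possibilities. The right one gives an estimate $\tilde G$ with $|\tilde G-G|\leq tr/8$ on $P\cap\B(Kr)$.

By the definition of $g_t$, one side has fewer than $t/4$ points with $|G|<g_t$. We guess this side, and recall that $g_t>tr/2$.

If the side is $S$, we let $X\cap\B(Kr)$ consist of the points with $\tilde G\leq-tr/4$. This excludes every point outside $S$ and includes every point of the ball with $G\leq-g_t$. If the side is $P\setminus S$, we take the points with $\tilde G\leq tr/4$. This includes every point of $S$ in the ball and excludes every point with $G\geq g_t$. In both cases fewer than $t/4$ errors remain in the ball, so $|X\sd S|\leq t/4+\beta t/2\leq t/2$. \qed
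\end{proof}

Trying all $n$ centers at every level would not give polynomial time. However, each anchor can be found near the previous one, at a cost that depends only on how much the radius has dropped.

\begin{lemma}\label{lem:anchor}
Suppose that we know an anchor $(o',r')$ for level $2t$ and a set $X$ with $|X\sd S|\leq t$. The radius of the anchors for level $t$ is $r=2^{1-i}r'$ for some integer $i\geq0$. Given $i$, we can list $\min\{n,2^{\O(i+1)}\}$ points within distance $Kr'$ of $o'$, one of which forms an anchor with $r$.
\end{lemma}

This proof is also in the Appendix. Fig.~\ref{fig} puts the pieces together.

\begin{figure}[t]
\rule{\linewidth}{0.2mm}
\begin{tabbing}
\qquad\=\qquad\=\qquad\=\kill
\textbf{procedure} {\sc subset}$(P,k)$:\\
\>$t\gets$ the largest level;\quad $H\gets\emptyset$;\\
\>$X\gets\emptyset$ if $k\leq n-k$, and $X\gets P$ otherwise;\\
\>\textbf{while} $t\geq8$:\\
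\>\>\textbf{guess} an anchor $(o,r)$ and the advice (Lemmas~\ref{lem:anchor} and~\ref{lem:advice});\\
\>\>shrink the ball of the draft to $\B(Kr)$ (Lemma~\ref{lem:peel});\\
\>\>\textbf{guess} the new set $X\cap\B(Kr)$ (Lemma~\ref{lem:core});\\
\>\>$t\gets t/2$;\\
\>\textbf{output} all sets $S'$ of size $k$ with $|S'\sd X|\leq4$.
\end{tabbing}
\rule{\linewidth}{0.2mm}
\caption{All guesses are tried, and the cheapest output is returned.}\label{fig}
\end{figure}

\begin{theorem}\label{thm:main}
For every fixed dimension and every norm, {\sc mads} can be solved exactly in time $\min\{(n\Delta)^{\O(1)},\,(n+\log\Delta)^{\O(\log k)}\}$.
\end{theorem}
\begin{proof}
If $\min\{k,n-k\}\leq4$ we use exhaustive search. Otherwise we run {\sc subset}. The largest level is at least $\min\{k,n-k\}$, so the initial $X$ and $H$ form a draft with any ball that contains $P$.

Every anchor radius lies between $\delta/(2n)$ and $2n\cdot\mathrm{diam}(P)$, and we only try powers of two in this range. There are $M=\O(\log(n\Delta))$ of them. At the first level we try all of these radii and all $n$ centers. We take the smallest $j\geq1$ with $2^jKr\geq\mathrm{diam}(P)$, so $j=\O(M)$.

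At each later level we use Lemma~\ref{lem:anchor} and take $j=i+1$. Then $2^jKr=4Kr'$, so $\B(2^jKr)$ contains the previous ball. By Lemmas~\ref{lem:advice}--\ref{lem:anchor}, some sequence of guesses maintains a draft throughout. It ends with $|X\sd S|\leq4$, so $S$ is among the outputs.

Every sequence of guesses, right or wrong, is processed in time polynomial in $n$ and $M$, because the functions $\Psi^\pm$ are submodular in either case. It remains to count the sequences. There are $L=\O(\log k)$ levels, each with $(nM)^{\O(1)}$ options. This gives the second bound.

For the first bound, note that $i=1+\log_2(r'/r)$. The values of $i$ along a sequence therefore telescope to a sum of at most $L+M$, so they can be chosen in $2^{\O(L+M)}$ ways. Once they are chosen, each level after the first has $2^{\O(i+1)}(i+3)^{\O(1)}=2^{\O(i+1)}$ options. In total there are $(nM)^{\O(1)}\,2^{\O(L+M)}=(n\Delta)^{\O(1)}$ sequences. \qed
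\end{proof}

\begin{corollary}\label{cor}
Fix a dimension $d$ and a norm.
\begin{enumerate}[(a)]
\item For every $P\subseteq\{1,\dots,m\}^d$, {\sc mads} can be solved in time $m^{\O(1)}$.
\item An optimal set of $k$ points in $\mathbb{Z}^d$ can be found in time $k^{\O(1)}$.
\item For arbitrary $P$ and $0<\eta\leq1$, a $(1+\eta)$-approximate solution can be found in time $(n/\eta)^{\O(1)}$.
\end{enumerate}
\end{corollary}

Part (a) is the processor allocation problem of~\cite{bender}. Part (b) extends the polynomial bound of~\cite{demaine} to all dimensions and norms. The proof is in the Appendix.

\section{Open questions}\label{sec:open}

The main remaining question is whether the dependence on the spread can be removed from the polynomial bound of Theorem~\ref{thm:main}. Theorem~\ref{thm:plane} does this for $L_1$ and $L_\infty$ in the plane. For the Euclidean plane, and for $L_1$ in three dimensions, our bound for arbitrary coordinates is only quasi-polynomial. The loss comes from guessing $\O(1)$ scales and one center at each of the $\O(\log k)$ levels.

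The exponents in Theorem~\ref{thm:main} are very large and grow rapidly with $d$. It would be useful to have an exact algorithm for three-dimensional meshes that is as simple as the one for the plane. We also do not know whether an exact algorithm exists whose exponent is independent of the dimension, with $d$ entering only through a constant factor.

Finally, the norm is used mainly through nets and cones. One can ask what happens for shortest path distances in planar graphs, where neither tool is available.

\section{Appendix}

\begin{proof} (Lemma~\ref{lem:advice})

We describe one valid advice and show that it has a short description.

\emph{The functions $\tilde\psi_R$.} For each $R$ take an $(\eps R/2)$-net of $P\cap\B(R)$ whose first point is $o$. It has at most $N=(1+4/\eps)^d$ points. For a net point $z\neq o$, let $\mu_z$ be the sum of $\sigma$ over the errors in its cell, rounded toward zero to a multiple of $\eps t/(2N)$. Put
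\[
\tilde\psi_R(p)=\sum_{z\neq o}\mu_z\gp pz .
\]
Moving each error to its net point changes $\psi_R(p)$ by at most $t\cdot\eps R/2$. The cell of $o$ then contributes nothing, since $\gp po=0$. Rounding causes a further change of at most $N\cdot\frac{\eps t}{2N}\cdot R$. Hence $|\tilde\psi_R-\psi_R|\leq\eps tR$.

Call $R$ \emph{active} if some $\mu_z$ is nonzero. In that case at least $\eps t/(2N)$ errors satisfy $\eps R/2<|e|\leq R$. Each of the at most $t$ errors satisfies this for at most $1+\log_2(2/\eps)$ of our radii. So only $\O(1)$ radii are active. Each active radius has $\O(1)$ possible vectors $(\mu_z)$, which gives $(j+2)^{\O(1)}$ possibilities in total.

\emph{The numbers $m_{R,\Gamma}$.} Count the errors with $\sigma=1$ in $\Gamma\setminus\B(R)$, and round the count down to a multiple of $\eps t$. Call the result $e^+_\Gamma(R)$, and define $e^-_\Gamma(R)$ likewise for $\sigma=-1$. Then
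\[
m_{R,\Gamma}=|(X\cap\Gamma)\setminus\B(R)|+e^+_\Gamma(R)-e^-_\Gamma(R)
\]
is within $\eps t$ of $|(S\cap\Gamma)\setminus\B(R)|$. Each of the at most $2\kappa$ functions $e^\pm_\Gamma$ is monotone in $R$ and takes its values in a fixed set of at most $1+1/\eps$ numbers. There are $(j+2)^{\O(1)}$ such functions on $j+1$ radii. \qed
\end{proof}

\begin{proof} (Lemma~\ref{lem:anchor})

From $g_t\leq g_{2t}$ we get $r_t\leq2r_{2t}\leq2r'$, and therefore $r\leq2r'$. In the rest of the proof, $|p|$, $\gp pq$ and $\B$ refer to the center $o'$.

The $t/4$ points of $Z_t$ satisfy $|G|\leq g_{2t}\leq\eps\cdot2t\cdot Kr'$. By Lemma~\ref{lem:stab}(b) at level $2t$, with $R=Kr'$ and $\theta=\eps$, at most $16\kappa\eps t<t/4$ of them lie outside $\B(Kr')$. So there is a point $z\in Z_t\cap\B(Kr')$.

Let $U(p)=k|p|-2\sum_{x\in X}\gp px$. By~\eqref{eq:G}, the function $G-U$ is $2t$-Lipschitz and equals $G(o')$ at $o'$. Thus
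\[
|U(z)|\ \leq\ |G(z)|+|G(o')|+2tKr'\ \leq\ 6Ktr'.
\]
Consider all $p\in P\cap\B(Kr')$ with $|U(p)|\leq6Ktr'$. Group them by their cell in an $r$-net and by the value of $\lfloor U(p)/(tr)\rfloor$. There are at most $\min\{n,\O((r'/r)^{d+1})\}$ nonempty groups, and we list one point from each.

Let $o$ be the listed point from the group of $z$. Then $\|o-z\|\leq2r$, so all of $Z_t$ is within $(C+2)r\leq2Cr$ of $o$. Moreover,
\[
|G(o)|\ \leq\ |G(z)|+|U(o)-U(z)|+2t\|o-z\|\ \leq\ 6tr\ \leq\ Ctr.
\]
So $(o,r)$ is an anchor for level $t$. \qed
\end{proof}

\begin{proof} (Corollary~\ref{cor})

\emph{(a)} Here $n\leq m^d$ and $\Delta=\O(m)$.

\emph{(b)} A set of $k$ points with diameter $D$ has cost at least $(k-1)D$, by the triangle inequality for a diametral pair and each other point. Since $k$ consecutive grid points on a line have cost $\O(k^3)$, we only need to consider sets of diameter $\O(k^2)$. Up to translation these lie in a mesh of side $\O(k^2)$, and (a) applies.

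\emph{(c)} Guess a diametral pair $p,q$ of $S$, and put $D=\|p-q\|$. Discard all points at distance more than $D$ from $p$. Let $s=\eta D/(2k)$, and fix a unit vector $v$.

We move the remaining points one at a time. A point $x$ goes to one of the $n$ positions $x+(is/n)v$ with $0\leq i<n$, at distance at least $s/(2n)$ from all points moved earlier. Such a position exists, because each earlier point rules out at most one. The new point set has spread $\O(nk/\eta)$, so Theorem~\ref{thm:main} solves it exactly in time $(n/\eta)^{\O(1)}$.

No point has moved by more than $s$. Hence the cost of every set of size $k$ has changed by at most $k(k-1)s=\eta(k-1)D/2\leq\eta\W(S)/2$. In the original positions, the set we have found costs at most $(1+\eta)\W(S)$. We return the best set over all guesses. \qed
\end{proof}

\end{document}
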